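\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\om}{\omega}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\LO}{\mathsf{LO}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\Guess}{\mathsf{Guess}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\tc}{\mathrm{tc}}

\title[Universal equivalence relations]{Universal equivalence relations\\ beyond the coanalytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

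\begin{document}

\begin{abstract}
Hjorth proved that there is a universal coanalytic equivalence relation, and Beros extended this to all odd projective levels under projective determinacy.
We settle the even levels.
Provably in {\sf ZFC}, there is no universal $\bP^1_2$ equivalence relation, even for Baire measurable reductions; under projective determinacy, the same is true at every even level.
We also decide the existence of a universal equivalence relation at all levels of the increasing and decreasing difference hierarchies of coanalytic sets, and at their duals.
Finally, under the axiom of determinacy, we show that $\om_2$ is the least Wadge rank of a nonselfdual Borel-Wadge pointclass with no universal equivalence relation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}

Let $F$ and $E$ be equivalence relations on Polish spaces $X$ and $Y$.
A {\em reduction} of $F$ to $E$ is a map $f\colon X\to Y$ such that
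\[x\,F\,x'\iff f(x)\,E\,f(x').\]
An equivalence relation in a pointclass $\Gamma$ is {\em universal} if every equivalence relation in $\Gamma$ has a Borel reduction to it.
Our subject is the problem of determining which pointclasses have a universal equivalence relation.

For the Borel classes, this problem appears in Kanovei \cite[Section 16f]{Kan}, and it was recently solved by Wang \cite{Wang}: among the classes $\bS^0_\alpha$ and $\bP^0_\alpha$, only $\bS^0_1$, $\bP^0_1$ and $\bP^0_2$ have one.
Each class $\bS^1_n$ has one, since it is closed under taking transitive closures.
That argument is not available for $\bP^1_n$.
Nevertheless, Hjorth \cite{Hj96} constructed a universal $\bP^1_1$ equivalence relation, and Beros \cite{Beros} found a simpler proof which also gives a universal $\bP^1_{2n+1}$ equivalence relation under projective determinacy ({\sf PD}).
These results leave the even levels open.

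\begin{question}\label{que:even}
Is there a universal $\bP^1_2$ equivalence relation?
More generally, for which $n$ is there a universal $\bP^1_n$ equivalence relation?
\end{question}

The answer to the first part is negative, and it stays negative for a much larger class of reductions (see Section \ref{sec:projective}).

\begin{theorem}\label{thm:projective}
For every $\bP^1_2$ equivalence relation $E$, there is a $\bD^1_2$ equivalence relation which has no Baire measurable reduction to $E$.
Moreover, for $n\geq 1$:
\begin{enumerate}
\item Under {\sf PD}, a universal $\bP^1_n$ equivalence relation exists if and only if $n$ is odd.
\item Under $V=L$, a universal $\bP^1_n$ equivalence relation exists if and only if $n=1$.
\end{enumerate}
\end{theorem}

Some regularity of the reductions is needed here: for $\bD^1_2$ reductions, the existence of a universal $\bP^1_2$ equivalence relation is independent of {\sf ZFC} (see Section \ref{sec:L}).

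Thus Hjorth's theorem breaks down somewhere between $\bP^1_1$ and $\bP^1_2$.

\begin{question}\label{que:where}
How far above $\bP^1_1$ do universal equivalence relations continue to exist?
\end{question}

The first classes to examine are the differences of coanalytic sets.
Fix $1\leq\eta<\om_1$, and a sequence $(P_\xi)_{\xi<\eta}$ of $\bP^1_1$ sets.
\begin{itemize}
\item If the sequence is increasing, let $m(x)$ be the least $\xi$ with $x\in P_\xi$, or $\eta$ if there is none.
The sets $\{x:m(x)\mbox{ and }\eta\mbox{ differ in parity}\}$ obtained in this way form the class $D_\eta(\bP^1_1)$.
\item If the sequence is decreasing, let $m(x)$ be the least $\xi$ with $x\notin P_\xi$, or $\eta$ if there is none.
The sets $\{x:m(x)\mbox{ is odd}\}$ obtained in this way form the class $D^\ast_\eta(\bP^1_1)$.
\end{itemize}
Here, limit ordinals are even.
The two hierarchies agree at finite levels, but the whole increasing hierarchy lies inside $D^\ast_\om(\bP^1_1)$; see Kihara \cite{Kih}.
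We write $\neg\Gamma$ for the dual of $\Gamma$.

\begin{theorem}\label{thm:difference}
Let $1\leq\eta<\om_1$.
Each of $D_\eta(\bP^1_1)$, $\neg D_\eta(\bP^1_1)$ and $D^\ast_\eta(\bP^1_1)$ has a universal equivalence relation.
The class $\neg D^\ast_\eta(\bP^1_1)$ has one if and only if $\eta$ is finite.
\end{theorem}

This does not yet answer Question \ref{que:where}, because there are many other pointclasses below $\neg D^\ast_\om(\bP^1_1)$.
Indeed, by a theorem of Kechris and Martin, this class has Wadge rank $\om_2$ under the axiom of determinacy ($\AD$).
We show that it is nevertheless the exact place of the first failure (see Section \ref{sec:omega-two}).
By a {\em Borel-Wadge pointclass} we mean one which contains the Borel sets and is closed under Borel preimages.

\begin{theorem}[$\AD$]\label{thm:omega-two}
Every nonselfdual Borel-Wadge pointclass of Wadge rank less than $\om_2$ has a universal equivalence relation.
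Of the two nonselfdual pointclasses of Wadge rank $\om_2$, exactly one has a universal equivalence relation.
\end{theorem}

Let us describe the earlier ideas on which the proofs draw.
For the positive results, we view a relation as the last guess of a learner who works through the countable ordinals, as in Kihara's analysis \cite{Kih} of the two hierarchies.
As in the coanalytic case \cite{Hj96,Beros}, we discard the stages at which transitivity can no longer be restored.
The new difficulty is that guesses may be withdrawn, even infinitely often, and that the repaired relation has to stay in the given class.
For Theorem \ref{thm:omega-two} we also use the $\om_1$-prewellordered coproducts of \cite{Kih}.
Universal equivalence relations on $\om$ in the Ershov hierarchy are studied in \cite{NgYu,BMSSY}.

The negative results adapt a three-point diagonalization of Ianovski, Miller, Ng and Nies \cite[Section 3.2]{IMNN}, who showed that no $\Pi^0_2$ equivalence relation on $\om$ is universal for computable reductions.
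They reserve separate points for each candidate reduction.
This does not suffice against Baire measurable maps, which can be coded only modulo meager sets.
Instead, we reserve linearly independent {\em differences} of points.

\subsection{Preliminaries}\label{sec:prelim}

Our base theory is ${\sf ZF}+{\sf DC}$, and all pointclasses are boldface.
Standard facts of descriptive set theory can be found in \cite{Kec,Mos}.
We put $\C=2^\om$ and $\Delta(\Gamma)=\Gamma\cap\neg\Gamma$.
Sets are identified with their characteristic functions, $R_c$ is the section of $R$ at $c$, and $\tc(R)$ is the transitive closure of $R$.
Every equivalence relation in a Borel-Wadge pointclass is Borel bireducible with one on $\C$ in the same class, so it is enough to consider the latter.

A Borel-Wadge pointclass $\Gamma$ is {\em parametrized} if for each Polish space $X$ there is a set $V\subseteq\C\times X$ in $\Gamma$ having every $\Gamma$ subset of $X$ as a section.
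The classes in Theorem \ref{thm:difference} are parametrized, and under $\AD$ so is every nonselfdual Borel-Wadge pointclass.
A parametrized class consists of the Borel preimages of a single set.
Hence it is closed under {\em gluing}: if $(C_n)_{n<\om}$ is a Borel partition and $A_n\in\Gamma$, then $\bigcup_n(C_n\cap A_n)\in\Gamma$.

Let $\LO$ be the space of linear orders on subsets of $\om$, and let $\WO$ consist of the well-orders.
We write $|w|$ for the order type of $w\in\WO$, and {\em we put $|w|=\om_1$ if $w\notin\WO$}.
With this convention, the relation $|w|<|w'|$ is $\bP^1_1$, and $|w|\leq|w'|$ is $\bS^1_1$.
Let $w^+$ be $w$ with a new last element.

A {\em clock} on $X$ is a function $t(x)=|\theta(x)|$, where $\theta\colon X\to\LO$ is Borel.
Every $\bP^1_1$ set has the form $\{x:t(x)<\om_1\}$ for a clock $t$.
A {\em cut} is a function on $\C$ of the form
\[\lambda(c)=\min\big(\{|w|:(c,w)\in S\}\cup\{\om_1\}\big),\]
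where $S\subseteq\C\times\LO$ is $\bS^1_1$.
If $t$ is a clock and $\lambda$ is a cut, then the relation $t(x)<\lambda(c)$ is $\bP^1_1$, since it says that $t(x)<\om_1$ and $t(x)<|w|$ for all $w\in S_c$.
Using a parametrization of $\bS^1_1$, we fix a cut $\Lambda$ such that every cut is $\Lambda\circ e$ for some continuous $e\colon\C\to\C$.

\section{Difference hierarchies}\label{sec:difference}

\subsection{Guessing processes}\label{sec:process}

We think of $A[s]$ below as the guess which a learner makes about $A$ at stage $s$.
The only requirement is that the occurrence of a given guess within an interval of time is a coanalytic event.

\begin{definition}
A {\em process for $A\subseteq X$} is a sequence $(A[s])_{s\leq\om_1}$ of subsets of $X$ such that $A[\om_1]=A$ and, for each $i<2$, the following relation is $\bP^1_1$:
\[\Guess_i(x,w,w')\iff w\in\WO\ \land\ \exists r\;\big(|w|\leq r\leq|w'|\ \land\ A[r](x)=i\big).\]
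It is a {\em finite-change process} if for every $x$ and every limit $\lambda\leq\om_1$ there is $s<\lambda$ such that $A[r](x)$ is constant for $r\in[s,\lambda]$.
\end{definition}

Both notions are preserved by taking complements and Borel preimages.
The difference classes have the following {\em canonical processes}.

Suppose that $A\in D_\eta(\bP^1_1)$ is given by $(P_\xi)_{\xi<\eta}$.
Choose clocks with $P_\xi=\{t_\xi<\om_1\}$, and let $m_s(x)$ be the least $\xi$ with $t_\xi(x)<s$, or $\eta$ if there is none.
Put $x\in A[s]$ if $m_s(x)$ and $\eta$ differ in parity.

Suppose that $A\in D^\ast_\eta(\bP^1_1)$ is given by $(P_\xi)_{\xi<\eta}$, where $P_\xi=\theta_\xi^{-1}[\WO]$.
Using ordered sums, put $t_\xi(x)=|\sum_{\zeta\leq\xi}\theta_\zeta(x)^+|$ and $t_\eta(x)=\om_1$.
Then $P_\xi=\{t_\xi<\om_1\}$, and $t_\xi(x)$ increases strictly with $\xi$ until it reaches $\om_1$.
Let $m_s(x)$ be the least $\xi\leq\eta$ with $s\leq t_\xi(x)$, and put $x\in A[s]$ if $m_s(x)$ is odd.
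Equivalently,
\begin{equation}\label{eq:canonical}
x\in A[s]\iff t_\xi(x)<s\leq t_{\xi+1}(x)\mbox{ for some even }\xi<\eta.
\end{equation}

\begin{obs}\label{obs:canonical}
Both sequences are processes for $A$, and the first one is a finite-change process.
\end{obs}

\begin{proof}
Suppose that $s<r$ and $A[s](x)\neq A[r](x)$.
Put $\xi=m_r(x)$ in the first case, and $\xi=m_s(x)$ in the second.
Then $s\leq t_\xi(x)<r$, and the guess at stage $t_\xi(x)+1$ equals $A[r](x)$.
Therefore, $\Guess_i(x,w,w')$ holds if and only if $|w|<|(w')^+|$ and either $A[|w|](x)=i$, or $A[t_\xi(x)+1](x)=i$ for some $\xi$ with $|w|\leq t_\xi(x)<|w'|$.
For $u\in\WO$, each condition $t_\xi(x)<|u|$ and its negation are uniformly $\bP^1_1$, and $A[|u|](x)=i$ is a countable Boolean combination of such conditions.
Hence $\Guess_i$ is $\bP^1_1$.
In the first case, $m_s(x)$ is nonincreasing in $s$, and $m_\lambda(x)=\min_{s<\lambda}m_s(x)$ for limit $\lambda$.
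This gives the finite-change property.
\end{proof}

\subsection{Stopping a process}

Let $\Gamma$ be parametrized by $V\subseteq\C\times\C^2$, and put
\begin{equation}\label{eq:list}
R=\{(c,x,y):(c,\min(x,y),\max(x,y))\in V\},
\end{equation}
using the lexicographic order.
Every $R_c$ is symmetric, and every equivalence relation on $\C$ in $\Gamma$ is some $R_c$.
We always obtain a process for $R$ by pulling back a process for $V$, so that all $R_c[s]$ are symmetric too.
Our task is to repair the intransitive sections of $R$.

\begin{obs}\label{obs:repair}
Suppose that $R'\subseteq\C\times\C^2$ is in $\Gamma$, every $R'_c$ is symmetric and transitive, and $R'_c=R_c$ whenever $R_c$ is transitive.
Then $\Gamma$ has a universal equivalence relation.
\end{obs}

\begin{proof}
Relate $(c,x)$ to $(d,y)$ if $c=d$, and either $x=y$ or $(x,y)\in R'_c$.
This equivalence relation is in $\Gamma$ by gluing.
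If $R_c$ is an equivalence relation, then $x\mapsto(c,x)$ is a reduction of $R_c$ to it.
\end{proof}

A sequence $x_0,\dots,x_k$ with $k\geq 1$ is a {\em defect of $R_c$ at stage $s$} if $(x_j,x_{j+1})\in R_c[s]$ for all $j<k$, but $(x_0,x_k)\notin R_c[s]$.
Before accepting a stage, a careful learner checks that all its defects disappear later, that the defects which arise in the meantime also disappear, and so on.
The point is that this check is coanalytic.

\begin{lemma}\label{lem:stop}
For every process for a set $R\subseteq\C\times\C^2$, there is a cut $\lambda$ such that, for every $c$:
\begin{enumerate}
\item $\lambda(c)$ is $0$ or a limit ordinal.
\item If $s<\lambda(c)$, then no sequence is a defect of $R_c$ at all stages in $[s,\lambda(c)]$.
\item If $R_c$ is transitive, then $\lambda(c)=\om_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s<\om_1$ and $u\leq\om_1$, write $s\to_c u$ if either $u\leq s+1$, or some sequence is a defect of $R_c$ at all stages in $[s,u]$.
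For $w\in\WO$ and $w'\in\LO$, the statement $|w|\to_c|w'|$ is equivalent to the following $\bS^1_1$ condition $\Phi(c,w,w')$: either $|w'|\leq|w^+|$, or there are $x_0,\dots,x_k$ with
\[\neg\Guess_1((c,x_0,x_k),w,w')\ \land\ (\forall j<k)\;\neg\Guess_0((c,x_j,x_{j+1}),w,w').\]

Call $s<\om_1$ {\em bad for $c$} if there is a finite chain $s\to_c\dots\to_c\om_1$.
Let $\lambda(c)$ be the least bad ordinal, or $\om_1$ if there is none.
Let $S$ be the $\bS^1_1$ set of all $(c,w)$ for which there are $w=w_0,w_1,\dots,w_l$ with $w_l\notin\WO$ and $\Phi(c,w_j,w_{j+1})$ for all $j<l$.
By truncating such a sequence at its first ill-founded term, we see that, for $w\in\WO$, we have $(c,w)\in S$ if and only if $|w|$ is bad for $c$.
Hence $\lambda$ is a cut.

If $s+1$ is bad, then so is $s$; this gives (1).
If (2) fails for $s$, then $s\to_c\lambda(c)$.
Since $\lambda(c)$ is bad or equal to $\om_1$, it follows that $s$ is bad, a contradiction.
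Finally, if $R_c=R_c[\om_1]$ is transitive, then $s\to_c\om_1$ never holds, which gives (3).
\end{proof}

When there are only finitely many mind-changes, no further repair is needed.

\begin{lemma}\label{lem:finite}
In Lemma \ref{lem:stop}, suppose that the process is finite-change, and that $R[0]$ is empty or the whole space.
Then every $R_c[\lambda(c)]$ is transitive.
\end{lemma}

\begin{proof}
This is clear if $\lambda(c)=0$.
Otherwise $\lambda(c)$ is a limit.
A defect involves only finitely many pairs, so a defect at $\lambda(c)$ would be a defect throughout $[s,\lambda(c)]$ for some $s<\lambda(c)$.
\end{proof}

\begin{prop}\label{prop:increasing}
Both $D_\eta(\bP^1_1)$ and $\neg D_\eta(\bP^1_1)$ have universal equivalence relations.
\end{prop}

\begin{proof}
Let $\Gamma$ be either class, and let $R$ be as in \eqref{eq:list}.
Apply Lemma \ref{lem:stop} to the canonical process for $R$, or to the complement of the canonical process for $\neg R$.
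Put $R'_c=R_c[\lambda(c)]$.
Then $R'$, or respectively its complement, is the $D_\eta(\bP^1_1)$ set given by the increasing sequence
\[P'_\xi=\{(c,p):(\exists\zeta\leq\xi)\;t_\zeta(c,p)<\lambda(c)\}.\]
So $R'\in\Gamma$.
By Lemmas \ref{lem:stop}(3) and \ref{lem:finite}, Observation \ref{obs:repair} applies.
\end{proof}

\subsection{Infinitely many mind-changes}

In the decreasing hierarchy, $R_c[\lambda(c)]$ need not be transitive: a pair required by transitivity may enter and leave cofinally often, and is then missing at the limit.
We therefore pass to the transitive closure.
Although this adds a real quantifier, it does not raise the complexity.
Informally, whenever a pair enters, the learner keeps it until she has refuted every chain of already present pairs which could force it to stay.
Such a refutation is a coanalytic event.

\begin{prop}\label{prop:decreasing}
$D^\ast_\eta(\bP^1_1)$ has a universal equivalence relation.
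\end{prop}

\begin{proof}
Let $R$ be as in \eqref{eq:list}, and apply Lemma \ref{lem:stop} to its canonical process.
Put $R'_c=\tc(R_c[\lambda(c)])$.
By Observation \ref{obs:repair}, it suffices to show that $R'\in D^\ast_\eta(\bP^1_1)$.
We suppress $c$ from the notation, but all complexity calculations treat it as a variable.
For $u\leq\om_1$ and even $\xi<\eta$, define
\begin{align*}
S_u&=\{p\in\C^2:t_\zeta(p)\leq u\mbox{ and }\lambda\leq t_{\zeta+1}(p)\mbox{ for some even }\zeta<\eta\},\\
K_\xi&=\{p:t_\xi(p)<\lambda\},\qquad H_\xi=\{p:p\in\tc(S_{t_\xi(p)})\}.
\end{align*}
The sets $K_\xi$ are $\bP^1_1$ and decreasing, and the sets $H_\xi$ are $\bS^1_1$.
The sets $S_u$ increase with $u$.
By \eqref{eq:canonical}, we have $R[\lambda]=\bigcup_{u<\lambda}S_u$, and $S_u\subseteq R[r]$ whenever $u<r\leq\lambda$.

\begin{claim}
$\tc(R[\lambda])=\bigcup\{K_\xi\cap H_\xi:\xi<\eta\mbox{ even}\}$.
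\end{claim}

The inclusion $\supseteq$ is immediate.
For the converse, let $p\in\tc(R[\lambda])$.
If $p\in R[\lambda]$, take an even $\xi$ with $t_\xi(p)<\lambda\leq t_{\xi+1}(p)$.
Then $p\in S_{t_\xi(p)}$, so $p\in K_\xi\cap H_\xi$.

Now assume that $p\notin R[\lambda]$, and fix $u<\lambda$ with $p\in\tc(S_u)$.
A chain witnessing this is a defect at every stage $r\in(u,\lambda]$ with $p\notin R[r]$.
By Lemma \ref{lem:stop}, it follows that $p\in R[r]$ for cofinally many $r<\lambda$.
Take such an $r>u$, and an even $\zeta$ with $t_\zeta(p)<r\leq t_{\zeta+1}(p)$.
Since $p\notin R[\lambda]$, we have $t_{\zeta+1}(p)<\lambda$.
Take another such stage $r'>t_{\zeta+1}(p)$, and an even $\xi$ with $t_\xi(p)<r'\leq t_{\xi+1}(p)$.
Then $\xi>\zeta$, so $u<t_{\zeta+1}(p)\leq t_\xi(p)<\lambda$.
Hence $p\in K_\xi\cap H_\xi$, which proves the claim.

For even $\xi<\eta$, put
\[Q_\xi=K_\xi\setminus\bigcup\{H_\zeta:\zeta<\xi\mbox{ even}\},\qquad Q_{\xi+1}=Q_\xi\setminus H_\xi.\]
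This is a decreasing sequence of $\bP^1_1$ sets.
If $\eta=\xi+1$ with $\xi$ even, then $K_\xi\subseteq H_\xi$ because $t_\eta=\om_1$, and so $Q_\eta=\emptyset$.
Thus, in all cases, the $D^\ast_\eta(\bP^1_1)$ set given by $(Q_\xi)_{\xi<\eta}$ is the union of the sets $Q_\xi\cap H_\xi$ for even $\xi<\eta$.
If $p\in K_\xi\cap H_\xi$ and $\zeta$ is the least even ordinal with $p\in H_\zeta$, then $p\in Q_\zeta\cap H_\zeta$.
By the claim, this union is therefore $R'$.
\end{proof}

\subsection{The dual of the decreasing hierarchy}

If $a$ and $b$ are inequivalent, then any third point is inequivalent to at least one of them.
To diagonalize, we select such a one and make the third point equivalent to it.
The next lemma provides the selection.

\begin{lemma}\label{lem:select}
For $A,A'\in D^\ast_\eta(\bP^1_1)$, there are $B,B'\in D^\ast_\eta(\bP^1_1)$ such that every $x\in A\cup A'$ belongs to exactly one of $B$ and $B'$, and for such $x$, we have $x\in B\Rightarrow x\in A$ and $x\in B'\Rightarrow x\in A'$.
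\end{lemma}

\begin{proof}
Let $A$ and $A'$ be given by $(P_\xi)_{\xi<\eta}$ and $(P'_\xi)_{\xi<\eta}$, with associated functions $m$ and $m'$, and put $P_\eta=P'_\eta=\emptyset$.
For even $\xi<\eta$, use $\bP^1_1$ reduction to choose disjoint $\bP^1_1$ sets $G_\xi\subseteq P_\xi$ and $G'_\xi\subseteq P'_\xi$ with union $P_\xi\cup P'_\xi$.
Define
\[Q_\xi=\bigcap_{\zeta<\xi}(P_\zeta\cap P'_\zeta)\cap\big(G_\xi\cup(P_\xi\cap P'_{\xi+1})\big),\qquad Q_{\xi+1}=Q_\xi\cap P_{\xi+1}\cap P'_\xi.\]
Since $P_{\xi+1}\cap P'_{\xi+1}\subseteq Q_{\xi+1}$, this sequence is decreasing; moreover, $Q_\eta=\emptyset$ if $\eta$ is odd.
Let $B$ be the set given by $(Q_\xi)_{\xi<\eta}$, and define $Q'_\xi$ and $B'$ symmetrically.

Let $x\in A\cup A'$.
By symmetry, assume that $m'(x)\leq m(x)$, and let $\xi$ be the even ordinal with $m'(x)\in\{\xi,\xi+1\}$.
One of $m(x)$ and $m'(x)$ is odd, so $\xi<\eta$.
Then $x\in B$ if and only if $x\in Q_\xi\setminus Q_{\xi+1}$, and similarly for $B'$.
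There are three cases.
\begin{itemize}
\item If $m'(x)=\xi$, then $x\in A$ and $x\in P_\xi\setminus P'_\xi\subseteq G_\xi$. Hence $x\in B\setminus B'$.
\item If $m'(x)=m(x)=\xi+1$, then $x\in A\cap A'$. Here, $x\in B$ if and only if $x\in G_\xi$, and $x\in B'$ if and only if $x\in G'_\xi$.
\item If $m'(x)=\xi+1<m(x)$, then $x\in A'$ and $x\in(P'_\xi\cap P_{\xi+1})\setminus P'_{\xi+1}$. Hence $x\in B'\setminus B$.\qedhere
\end{itemize}
\end{proof}

Our third point will carry a certificate that the images of $a$ and $b$ are inequivalent.
Checking it costs finitely many initial mind-changes, which are free when $\eta$ is infinite.
Precisely, for $\eta\geq\om$,
\begin{equation}\label{eq:absorb}
W\in\bP^1_1\mbox{ and }B\in D^\ast_\eta(\bP^1_1)\implies W\cap B,\ \neg W\cup B\in D^\ast_\eta(\bP^1_1).
\end{equation}
Indeed, suppose that $B$ is given by $(P_\xi)_{\xi<\eta}$.
For the first set, use $(W\cap P_\xi)_{\xi<\eta}$.
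For the second, put the whole space and $W$ in front of that sequence, and note that $2+\eta=\eta$; cf.~\cite[Section 5.1]{Kih}.

\begin{prop}\label{prop:dual}
Let $\om\leq\eta<\om_1$ and $\Gamma=D^\ast_\eta(\bP^1_1)$.
For every equivalence relation $E\in\neg\Gamma$, there is an equivalence relation $F\in\Delta(\Gamma)$ which is not Borel reducible to $E$.
\end{prop}

\begin{proof}
Assume that $E$ is on $\C$.
In the space $X=\C\sqcup\C\sqcup\C^2$, denote the points of the three summands by $a_c$, $b_c$ and $u_{c,z}$.
By the usual coding of Borel sets \cite[Theorem 35.5]{Kec}, there are a $\bP^1_1$ set $C\subseteq\C$ and a list $(f_c)_{c\in C}$ of all Borel maps $X\to\C$ such that ``$c\in C$ and $f_c(x)(n)=i$'' is $\bP^1_1$.
If $P$ is $\bP^1_1$, then so is ``$c\in C$ and $(f_c(x),f_c(x'))\in P$'', as it can be written as
\[c\in C\ \land\ \forall y,y'\;\big(y\neq f_c(x)\ \lor\ y'\neq f_c(x')\ \lor\ (y,y')\in P\big).\]
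Applying this to a sequence which gives $\neg E$, we see that the following set is in $\Gamma$:
\[I=\{(c,x,x'):c\in C\mbox{ and }(f_c(x),f_c(x'))\notin E\}.\]

Since $\Gamma\subseteq\bS^1_2$, Kond\^o's uniformization theorem gives a $\bP^1_1$ set $W\subseteq\C^2$ such that $W_c$ is a singleton if $(c,a_c,b_c)\in I$, and is empty otherwise.
Put
\[A=\{(c,z)\in W:(c,u_{c,z},a_c)\in I\},\qquad A'=\{(c,z)\in W:(c,u_{c,z},b_c)\in I\}.\]
These sets are in $\Gamma$, and $A\cup A'=W$ because $E$ is an equivalence relation.
Take $B$ and $B'$ from Lemma \ref{lem:select}.
The complement of $W\cap B$ is $\neg W\cup B'$, so $W\cap B\in\Delta(\Gamma)$ by \eqref{eq:absorb}.
Similarly, $W\cap B'\in\Delta(\Gamma)$.

Let the nontrivial classes of $F$ be $\{u_{c,z},a_c\}$ for $(c,z)\in W\cap B$, and $\{u_{c,z},b_c\}$ for $(c,z)\in W\cap B'$.
These pairs are disjoint, and $F\in\Delta(\Gamma)$ by gluing.
Suppose that $f_c$ reduces $F$ to $E$.
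As $(a_c,b_c)\notin F$, there is $z$ with $(c,z)\in W$.
If $(c,z)\in B$, then $u_{c,z}\,F\,a_c$, although $(c,z)\in A$.
If $(c,z)\in B'$, then $u_{c,z}\,F\,b_c$, although $(c,z)\in A'$.
Either way, $f_c$ sends two equivalent points to inequivalent ones, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:difference}]
The first assertion is Propositions \ref{prop:increasing} and \ref{prop:decreasing}.
For finite $\eta$, we have $\neg D^\ast_\eta(\bP^1_1)=\neg D_\eta(\bP^1_1)$, so Proposition \ref{prop:increasing} applies.
For infinite $\eta$, use Proposition \ref{prop:dual}.
\end{proof}

\section{Pointclasses below the Wadge rank $\om_2$}\label{sec:omega-two}

\subsection{Complete sets as coproducts}

Throughout this section, we assume $\AD$.
By Wadge's lemma, if $\Gamma$ and $\Gamma'$ are Borel-Wadge pointclasses and $\Gamma'\not\subseteq\Gamma$, then $\neg\Gamma\subseteq\Gamma'$.
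In particular, every set in $\Gamma$ is a Borel preimage of any given set in $\Gamma\setminus\neg\Gamma$.
The {\em Wadge rank} of a nonselfdual class $\Gamma$ is the order type of the Wadge degrees of the $\Delta(\Gamma)$ subsets of $\om^\om$, with dual degrees identified.

We quote three results.
The first is due to Kechris and Martin; see Steel \cite{St81}, and Kihara \cite[Theorem 1.1]{Kih} for a proof.

\begin{fact}\label{fact:KM}
The Wadge rank of $D^\ast_\om(\bP^1_1)$ is $\om_2$.
\end{fact}

Following \cite{Kih}, $\Gamma$ is {\em strictly closed under $\om_1$-prewellordered coproduct} if, whenever $B\in\Gamma$ and $B'\in\neg\Gamma$ agree on $\WO\times\C$, the set $B\cap(\WO\times\C)$ is in $\Delta(\Gamma)$.

\begin{fact}[{\cite[Section 4.2]{Kih}, by an argument in \cite{St81}}]\label{fact:coproduct}
A nonselfdual Borel-Wadge pointclass which is strictly closed under $\om_1$-prewellordered coproduct has Wadge rank at least $\om_2$.
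\end{fact}

A set is {\em Borel-selfdual} if it is a Borel preimage of its complement.

\begin{fact}[Andretta-Martin \cite{AnMa}]\label{fact:AM}
The Borel-Wadge degrees are well-founded.
If $A$ is Borel-selfdual and not Borel, then there is a Borel partition $(C_n)_{n<\om}$ such that each $A\cap C_n$ has strictly smaller Borel-Wadge degree than $A$.
\end{fact}

By induction, it follows that every set $A$ has a countable Borel partition $(C_n)_{n<\om}$ such that each $A\cap C_n$ is either Borel or not Borel-selfdual.

The first step of the next proof uses Lusin's separation theorem in the same way as \cite[Section 4.3]{Kih}.

\begin{lemma}\label{lem:complete}
Let $\Gamma$ be a nonselfdual Borel-Wadge pointclass of Wadge rank less than $\om_2$.
After replacing $\Gamma$ with $\neg\Gamma$ if necessary, the following hold.
\begin{enumerate}
\item $\Gamma$ is closed under intersection with $\bP^1_1$ sets.
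\item There is $A\subseteq\WO\times\C$ in $\Gamma\setminus\neg\Gamma$ such that $A_{\leq\xi}=\{(w,x)\in A:|w|\leq\xi\}$ is in $\Delta(\Gamma)$ for every $\xi<\om_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (1) fails for both $\Gamma$ and $\neg\Gamma$, and fix $U\in\Gamma\setminus\neg\Gamma$.
The intersections of $\bP^1_1$ sets with $\Gamma$ sets form a Borel-Wadge pointclass not included in $\Gamma$.
By Wadge's lemma, $\neg U=P\cap B$ for some $P\in\bP^1_1$ and $B\in\Gamma$.
Likewise, $U=P'\cap B'$ for some $P'\in\bP^1_1$ and $B'\in\neg\Gamma$.
As $P\cup P'$ is the whole space, there is a Borel set $C$ with $\neg P'\subseteq C\subseteq P$.
Then $U=(C\setminus B)\cup(B'\setminus C)$ is in $\neg\Gamma$ by gluing, a contradiction.
So we may assume (1).

By Fact \ref{fact:coproduct}, there are $B\in\Gamma$ and $B'\in\neg\Gamma$ which agree on $\WO\times\C$, such that $A=B\cap(\WO\times\C)$ is not in $\Delta(\Gamma)$.
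By (1), we have $A\in\Gamma$.
Finally, $A_{\leq\xi}$ is the intersection of a Borel set with $B$, and also with $B'$.
\end{proof}

\subsection{Processes which stay in a pointclass}

Lemma \ref{lem:finite} applies to any finite-change process with a constant first guess.
However, a wasteful process may produce a set outside $\Gamma$ when it is stopped.
We therefore need processes of the following kind.
Recall the cut $\Lambda$ from Section \ref{sec:prelim}.

\begin{definition}
A {\em $\Gamma$-process} is a finite-change process $(A[s])_{s\leq\om_1}$ for which the set
$\Stop=\{(e,x):x\in A[\Lambda(e)]\}$ belongs to $\Gamma$.
\end{definition}

Borel preimages of $\Gamma$-processes are $\Gamma$-processes, and their complements are $\neg\Gamma$-processes.
We construct them by induction.
On input $(w,x)$, the learner waits until $w$ turns out to be a well-order, and then follows a process for $A_{\leq|w|}$.
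A Solovay game, as in \cite{St81,Kih}, supplies the latter process uniformly in $w$.

\begin{prop}\label{prop:gamma-process}
Let $\Gamma$ be a nonselfdual Borel-Wadge pointclass of Wadge rank less than $\om_2$.
Then every set in $\Gamma$ has a $\Gamma$-process whose stage $0$ is empty or the whole space.
\end{prop}

\begin{proof}
We use induction on the Wadge rank.
The assertions for $\Gamma$ and $\neg\Gamma$ are equivalent, so let $\Gamma$ and $A\subseteq\LO\times\C$ be as in Lemma \ref{lem:complete}.
As every set in $\Gamma$ is a Borel preimage of $A$, it suffices to find a $\Gamma$-process for $A$ with $A[0]=\emptyset$.

\begin{claim}
Every $B\in\Delta(\Gamma)$ has a $\Gamma$-process, with no condition on stage $0$.
\end{claim}

Take a Borel partition $(C_n)_{n<\om}$ such that each $B\cap C_n$ is either Borel or not Borel-selfdual.
In the first case, the constant sequence is a $\Gamma$-process for $B\cap C_n$.
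In the second case, the Borel preimages of $B\cap C_n$ form a nonselfdual Borel-Wadge pointclass included in $\Delta(\Gamma)$, and the induction hypothesis gives a $\Gamma$-process for $B\cap C_n$.
Now follow the $n$th process on $C_n$.
Since $\bP^1_1$ and $\Gamma$ are closed under gluing, this proves the claim.

Consider the following game.
Player I produces a real $w$.
Player II produces $\bP^1_1$-codes for two relations, and a $\Gamma$-code for a set, with respect to fixed parametrizations.
Player II wins if either $w\notin\WO$, or these are $\Guess_0$, $\Guess_1$ and $\Stop$ of a $\Gamma$-process for $A_{\leq\xi}$, for some countable $\xi\geq|w|$.
Note that a finite-change process is determined by its two relations $\Guess_i$.

If Player I had a winning strategy, then the reals it produces would form an analytic subset of $\WO$.
Their order types would be bounded by some $\xi<\om_1$, and Player II could win by applying the claim to $A_{\leq\xi}$.
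Hence Player II has a winning strategy.
It gives, for each $w\in\WO$, a $\Gamma$-process $(B^w[s])_{s\leq\om_1}$ such that $B^w[\om_1]$ agrees with $A$ on $\{w\}\times\C$.
The codes for its sets $\Guess^w_i$ and $\Stop^w$ are given by a continuous function of $w$, defined on all of $\LO$.

Now define
\[(w,x)\in A[s]\iff|w|<s\mbox{ and }(w,x)\in B^w[s].\]
Then $A[0]=\emptyset$ and $A[\om_1]=A$.
For $p=(w,x)$, the relations $\Guess_0(p,v,v')$ and $\Guess_1(p,v,v')$ of this sequence are, respectively,
\begin{gather*}
\big(|v|<|w^+|\land|v|<|(v')^+|\big)\ \lor\ \big(w\in\WO\land\Guess^w_0(p,v,v')\big),\\
w\in\WO\land\Big[\big(|w|<|v|\land\Guess^w_1(p,v,v')\big)\lor\big(|v|<|w^+|\land\Guess^w_1(p,w^+,v')\big)\Big].
\end{gather*}
Both are $\bP^1_1$, so we have a process.
It is finite-change, because its guess about $(w,x)$ is $0$ on $[0,|w|]$ and agrees with that of $B^w$ afterwards.
Finally,
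\[\Stop=\{(e,w,x):|w|<\Lambda(e)\}\cap\{(e,w,x):(e,w,x)\in\Stop^w\}.\]
The first set is $\bP^1_1$, and the second is a continuous preimage of a set in $\Gamma$.
By Lemma \ref{lem:complete}(1), we conclude that $\Stop\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega-two}]
Let $\Gamma$ have Wadge rank less than $\om_2$, and let $V$ and $R$ be as in \eqref{eq:list}.
Apply Proposition \ref{prop:gamma-process} to $V$, and pull the process back to $R$.
Let $\lambda=\Lambda\circ e$ be the cut given by Lemma \ref{lem:stop}, and put $R'_c=R_c[\lambda(c)]$.
Then $R'$ is a continuous preimage of $\Stop$, so $R'\in\Gamma$.
By Lemmas \ref{lem:stop}(3) and \ref{lem:finite} and Observation \ref{obs:repair}, $\Gamma$ has a universal equivalence relation.

By Fact \ref{fact:KM}, the nonselfdual classes of Wadge rank $\om_2$ are $D^\ast_\om(\bP^1_1)$ and its dual.
By Theorem \ref{thm:difference}, only the former has a universal equivalence relation.
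\end{proof}

\section{Solution for the projective hierarchy}\label{sec:projective}

\subsection{Baire measurable reductions}

We identify $\C$ with the group of subsets of $\om$ under symmetric difference, written as $+$.
For a subgroup $N$, let $E_N$ be its coset relation, so that $x\,E_N\,y$ if and only if $x+y\in N$.

We again diagonalize with points $a_c$, $b_c$ and $u_{c,z}$.
This time they must lie in a comeager set which depends on $c$, so we do not try to keep the points for different $c$ apart.
However, $E_N$ only sees differences of points, and these can be kept independent.

Let each $c\in\C$ code two sequences $(U^c_k)_{k<\om}$ and $(O^c_k)_{k<\om}$ of open subsets of $\C$, by listing basic open sets.
Let $C$ be the Borel set of all $c$ such that every $U^c_k$ is dense.
Put $G_c=\bigcap_kU^c_k$ and $f_c(x)=\{k:x\in O^c_k\}$.
The map $(c,x)\mapsto f_c(x)$ is Borel.
If $f\colon\C\to\C$ is Baire measurable and $G$ is comeager, then there is $c\in C$ such that $G_c\subseteq G$ and $f=f_c$ on $G_c$.
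Let $\C_\ast$ be $\C$ with an additional isolated point $\ast$.

\begin{lemma}\label{lem:independent}
There are Borel maps $c\mapsto a_c$ on $C$ and $(c,z)\mapsto g_{c,z}$ on $C\times\C_\ast$, with values in $\C$, such that:
\begin{enumerate}
\item $a_c\in G_c$, and $a_c+g_{c,z}\in G_c$ for all $z\in\C_\ast$.
\item The family $(g_{c,z})_{(c,z)\in C\times\C_\ast}$ is linearly independent over $\mathbb{Z}/2\mathbb{Z}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Borel family $(J_z)_{z\in\C_\ast}$ of infinite, pairwise almost disjoint subsets of $\om$.
Given $c\in C$, we construct $a_c$ and an infinite set $I_c\subseteq J_c$ such that $a_c+y\in G_c$ for every $y\subseteq I_c$.

Before step $k$, both $a_c$ and $I_c$ have been determined below some number.
Consider in turn the finitely many subsets $y$ of the current part of $I_c$.
For each of them, use the density of $U^c_k$ to extend the initial segment of $a_c$, adding no element to $I_c$, so that the basic open set given by the resulting initial segment of $a_c+y$ is included in $U^c_k$.
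Then put the next available element of $J_c$ into $I_c$, and extend $a_c$ by zeros through that position.
This ensures that $a_c+y\in U^c_k$ for all $y\subseteq I_c$.
If we always take the first suitable extension, then $a_c$ and $I_c$ are Borel in $c$.

Let $g_{c,z}$ be the image of $J_z$ under the increasing enumeration of $I_c$.
Then (1) holds.
The sets $g_{c,z}$ are infinite and pairwise almost disjoint, which gives (2).
\end{proof}

\begin{prop}\label{prop:coset}
Let $n\geq2$, and suppose that $\bS^1_n$ has the reduction property.
For every $\bP^1_n$ equivalence relation $E$, there is a $\bD^1_n$ subgroup $N$ of $\C$ such that no Baire measurable map reduces $E_N$ to $E$, even after restriction to a comeager set.
\end{prop}

\begin{proof}
Assume that $E$ is on $\C$.
For $c\in C$ and $z\in\C$, put $b_c=a_c+g_{c,\ast}$ and $u_{c,z}=a_c+g_{c,z}$.
The set
\[I=\{(c,x,x'):c\in C\mbox{ and }(f_c(x),f_c(x'))\notin E\}\]
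is $\bS^1_n$.
Choose a $\bP^1_{n-1}$ set $W\subseteq C\times\C$ such that $W_c\neq\emptyset$ if and only if $(c,a_c,b_c)\in I$.
Since $E$ is an equivalence relation, $W$ is the union of the $\bS^1_n$ sets
\[A=\{(c,z)\in W:(c,u_{c,z},a_c)\in I\},\qquad A'=\{(c,z)\in W:(c,u_{c,z},b_c)\in I\}.\]
By reduction, $W$ is partitioned into $\bS^1_n$ sets $B\subseteq A$ and $B'\subseteq A'$.
As $W$ is $\bD^1_n$, so are $B$ and $B'$.
Put $M=B'\cup(C\times\{\ast\})$.

Let $N$ consist of all sums $\sum_{(c,z)\in K}g_{c,z}$, where $K\subseteq C\times\C_\ast$ is finite and, for every $c$, the section $(K\cap M)_c$ has an even number of elements.
This is a subgroup.
By linear independence, $K$ is determined by the sum.
In particular,
\begin{equation}\label{eq:N}
g_{c,\ast}\notin N,\qquad(c,z)\in B\Rightarrow g_{c,z}\in N,\qquad(c,z)\in B'\Rightarrow g_{c,z}+g_{c,\ast}\in N.
\end{equation}

To calculate the complexity of $N$, fix a Borel linear order on $C\times\C_\ast$.
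For each $k$, the map taking an increasing $k$-tuple of indices to the corresponding sum is a Borel injection.
By the Lusin-Suslin theorem, its range is Borel and its inverse is Borel.
On this range, membership in $N$ is a finite Boolean combination of Borel conditions and of the conditions ``the $j$th index is in $M$''.
Since $\bD^1_n$ is a $\sigma$-algebra closed under Borel preimages, $N$ is $\bD^1_n$.

Suppose that a Baire measurable map reduces $E_N$ to $E$ on a comeager set.
Then, for some $c\in C$, the map $f_c$ does so on $G_c$.
This set contains $a_c$, $b_c$ and every $u_{c,z}$.
By \eqref{eq:N}, the points $a_c$ and $b_c$ are not $E_N$-equivalent, so there is $z$ with $(c,z)\in W$.
If $(c,z)\in B$, then $u_{c,z}\,E_N\,a_c$ by \eqref{eq:N}, which contradicts $(c,z)\in A$.
If $(c,z)\in B'$, then $u_{c,z}\,E_N\,b_c$ by \eqref{eq:N}, which contradicts $(c,z)\in A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:projective}]
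The class $\bS^1_2$ has the reduction property.
So does $\bS^1_n$ for every even $n\geq2$ under {\sf PD}, and for every $n\geq2$ under $V=L$; see \cite[Sections 4B, 5A and 6B]{Mos}.
Hence Proposition \ref{prop:coset} gives all the negative assertions.
The positive ones are the theorems of Hjorth \cite{Hj96} for $n=1$, and of Beros \cite{Beros} for odd $n$ under {\sf PD}.
\end{proof}

\subsection{Beyond Baire measurability}\label{sec:L}

Under ${\sf MA}+\neg{\sf CH}$, every $\bD^1_2$ function is Baire measurable.
By Theorem \ref{thm:projective}, there is then no $\bP^1_2$ equivalence relation which is universal for $\bD^1_2$ reductions.
The opposite is also consistent.
The following is a higher analogue of the existence of a universal $\Pi^0_1$ equivalence relation on $\om$, proved in \cite{IMNN}.

\begin{prop}[$V=L$]\label{prop:L}
There is a $\bP^1_2$ equivalence relation to which every $\bP^1_2$ equivalence relation has a $\bD^1_2$ reduction.
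\end{prop}

\begin{proof}
Identify $\C^\om$ with $\C$.
Fix a $\bD^1_2$ well-order of $\C$ of type $\om_1$ for which the set of enumerations of initial segments is $\bD^1_2$.
Let $R\subseteq\C\times\C^2$ parametrize $\bP^1_2$, and choose $W\in\bP^1_1$ such that $(x,y)\notin R_c$ if and only if $(c,x,y,z)\in W$ for some $z$.
For a countable initial segment $I$, put
\[R^I_c=\{(x,y)\in I^2:(\forall z\in I)\;(c,x,y,z)\notin W\}.\]
Call $I$ {\em $c$-good} if $R^I_c$ is an equivalence relation on $I$.
Let $Z$ be the $\bD^1_2$ set of all $(c,x,v)$ such that $v$ enumerates a $c$-good initial segment containing $x$.

Define $E$ on $\C^3$ as follows.
Points outside $Z$ are related only to themselves.
Two points $(c,x,v)$ and $(d,y,v')$ of $Z$ are related if $c=d$, and $(x,y)\in R^I_c$ for every $c$-good $I$ containing $x$ and $y$.
This relation is $\bP^1_2$, reflexive and symmetric.
For transitivity, suppose that $(c,x,v)\,E\,(c,y,v')\,E\,(c,x',v'')$ in $Z$, and that a $c$-good $I$ contains $x$ and $x'$.
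Let $J$ be the longer of $I$ and the segment enumerated by $v'$.
Then $J$ is $c$-good and contains $x$, $y$ and $x'$.
Hence $(x,x')\in R^J_c\cap I^2\subseteq R^I_c$.

Suppose that $R_c$ is an equivalence relation.
Cofinally many $I$ contain a witness $z$ for every pair in $I^2\setminus R_c$.
For these $I$, we have $R^I_c=R_c\cap I^2$, so they are $c$-good.
Moreover, $R_c\cap I^2\subseteq R^I_c$ for all $I$.
Therefore, if $v_x$ is the least $v$ with $(c,x,v)\in Z$, then $x\mapsto(c,x,v_x)$ is a $\bD^1_2$ reduction of $R_c$ to $E$.
\end{proof}

For each dual pair of pointclasses in Theorems \ref{thm:projective}, \ref{thm:difference} and \ref{thm:omega-two}, at least one side has a universal equivalence relation.
In the Borel hierarchy, by contrast, both sides fail from the third level on \cite{Wang}.
We close with the following question.

\begin{question}
Under $\AD$, is there a nonselfdual Borel-Wadge pointclass $\Gamma$ such that neither $\Gamma$ nor $\neg\Gamma$ has a universal equivalence relation?
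If so, what is the least Wadge rank of such a class?
\end{question}

\end{document}
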